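\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rL}{{\rm L}}
\newcommand{\rW}{{\rm W}}
\newcommand{\rC}{{\rm C}}
\newcommand{\ux}{\underline{x}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\un}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{High-frequency photoionisation\\ of molecules with fixed nuclei and $N$ electrons.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
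\maketitle

\begin{abstract}
We study the dipole photoionisation cross section of a bound state of the non-relativistic Coulomb Hamiltonian with $N$ electrons and fixed nuclei. We prove its two-term expansion at high frequency, which contains the $\omega^{-7/2}$ law and the Cohen--Fano oscillations, and we find the limiting populations of the states of the residual ion. In particular, the ratio of double to single ionisation of helium converges to its shake-off value.
\end{abstract}

\section{Introduction.}

How strongly does a molecule absorb light of high frequency $\omega$, and in which state is the ion left? For a one-electron atom, the cross section is given by Stobbe's exact formula \cite{st}. For several electrons, physicists have long relied on three predictions. First, the cross section decays like $\omega^{-7/2}$, with a coefficient given by the electronic density at the nuclei, and has a relative correction of order $\omega^{-1/2}$ \cite{ks,sz,rf}. Second, the waves emitted at different nuclei produce oscillations \cite{cf}. Third, the ion is left in the state obtained by freezing one electron at a nucleus. This ``shake-off'' rule fixes the limit of the ratio of double to single ionisation \cite{bj,ab,fo}. We refer to \cite{sdp} for a systematic formal treatment, based on the Fourier transforms of the singularities of the wave function.

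These derivations replace the continuum states of the molecule by approximations, without control of the error. Such a control is delicate, since the forces have long range and infinitely many channels are open. The mathematical works \cite{bkz,gz} on the photoelectric effect derive the ionisation probability from the coupling to the radiation field. The high-energy results \cite{je,ew} for $N$-body systems concern the resolvent and the scattering operator. To our knowledge, none of the three predictions had been proved for two or more interacting electrons. We prove them here, for any number of electrons and nuclei. One statement, the summation over all bound states of the ion, needs a spectral assumption which holds automatically for two electrons.

Our starting point is the method by which Jecko and No\^us \cite{jn} found the exact regularity of a reduced density matrix. They replace both copies of the bound state by their cusps at a two-particle collision \cite{fhhs2}, compute the pairing of the two cusps explicitly at large frequency, and show that the rest is of lower order. We apply this idea to a matrix element of the resolvent.

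\medskip
We now describe the model. Let $R_1,\dots,R_L\in\R^3$ be distinct, $Z_1,\dots,Z_L>0$, and $N\geq1$. On $\rL^2(\R^{3N})$, consider the self-adjoint operator
\begin{equation}\label{eq:H}
H=-\Delta+V,\qquad V=-\sum_{j=1}^N\sum_{\ell=1}^L\frac{Z_\ell}{|x_j-R_\ell|}+\sum_{i<j}\frac1{|x_i-x_j|},
\end{equation}
with domain $\rW^{2,2}(\R^{3N})$. The same operator with $N-1$ electrons, which describes the ion, is denoted by $H'$. We call a function {\em localised} if its product with any polynomial is square integrable. We fix a normalised, localised eigenfunction $\psi$, with $H\psi=E\psi$.

Let $\epsilon\in\R^3$ be a unit vector (the polarisation) and $D=\sum_j\epsilon\cdot\nabla_{x_j}$. We shall see that, above some energy $\lambda_0$, the spectral measure of $H$ in the vector $D\psi$ has a continuous density $\mu$. With $\alpha$ the fine structure constant, the {\em photoionisation cross section} in the dipole approximation is
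\begin{equation}\label{eq:sigma}
\sigma(\omega)=16\pi^2\alpha\,\omega^{-1}\mu(E+\omega).
\end{equation}
This agrees with the usual length form, since $(H-E)\sum_j(\epsilon\cdot x_j)\psi=-2D\psi$.

We write $x=(x_j;\ux_j)$ with $\ux_j=(x_i)_{i\neq j}$. An electron-nucleus collision is labelled by a pair $a=(j;\ell)$. We set $Z_a=Z_\ell$, $R_a=R_\ell$, and define the {\em contact function} $g_a$ and the one-particle density matrix $\gamma$ by
\[
g_a(\ux_j)=\psi(R_\ell;\ux_j),\qquad \gamma(y;y')=\sum_{j=1}^N\int\psi(y;\ux_j)\,\overline{\psi(y';\ux_j)}\,d\ux_j .
\]
Let $d_{\ell\ell'}=|R_\ell-R_{\ell'}|$, $c_{\ell\ell'}=\epsilon\cdot(R_\ell-R_{\ell'})/d_{\ell\ell'}$, $C_0=64\pi^2\alpha/3$, and
\begin{equation}\label{eq:E}
\cE(k)=\sum_\ell Z_\ell^2\,\gamma(R_\ell;R_\ell)\Bigl(1-\frac{\pi Z_\ell}{2k}\Bigr)+3\sum_{\ell\neq\ell'}Z_\ell Z_{\ell'}\,\gamma(R_\ell;R_{\ell'})\,c_{\ell\ell'}^2\,\frac{\sin(kd_{\ell\ell'})}{kd_{\ell\ell'}} .
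\end{equation}

\begin{theorem}\label{th:total}
As $\omega\to+\infty$,
\[
\sigma(\omega)=C_0\,\omega^{-7/2}\,\cE(\sqrt\omega)+o(\omega^{-4}).
\]
\end{theorem}

Now let $N\geq2$ and let $\phi$ be a normalised, localised eigenfunction of $H'$. Denote by $\Pi_{j,\phi}$ the orthogonal projection onto $\phi$ in the variables $\ux_j$. By Lemma~\ref{lm:channel}, there is a function $\mu_{j,\phi}$, defined almost everywhere, such that
\begin{equation}\label{eq:partial}
\lim_{t\to+\infty}\bigl\|\Pi_{j,\phi}\,e^{-itH}\un_J(H)D\psi\bigr\|^2=\int_J\mu_{j,\phi}(\lambda)\,d\lambda
\end{equation}
for all compact intervals $J\subset\,]\lambda_0;+\infty[$. The {\em partial cross section} $\sigma_\phi$, for leaving the ion in the state $\phi$, is given by \eqref{eq:sigma} with $\mu$ replaced by $\sum_j\mu_{j,\phi}$. Let $P$ be the orthogonal projection onto the closed span of the eigenfunctions of $H'$.

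\begin{theorem}\label{th:ion}
The following limits hold as $\omega\to+\infty$ outside a set of Lebesgue measure zero.
\begin{enumerate}
\item For any normalised, localised eigenfunction $\phi$ of $H'$,
\[
\omega^{7/2}\sigma_\phi(\omega)\longrightarrow C_0\sum_aZ_a^2\,|\langle\phi,g_a\rangle|^2 .
\]
\item Assume that the range of $P$ has an orthonormal basis $(\phi_n)$ of localised eigenfunctions. Then the single ionisation cross section $\sigma^+=\sum_n\sigma_{\phi_n}$ satisfies
\[
\omega^{7/2}\sigma^+(\omega)\longrightarrow C_0\sum_aZ_a^2\,\|Pg_a\|^2 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
We add a few comments.
\begin{enumerate}
\item No average over $\omega$ is taken in either theorem.
\item For $N=L=1$, Theorem~\ref{th:total} agrees with Stobbe's formula. For helium, it is the expansion predicted in \cite{ks,sz}. Averaging over $\epsilon$ replaces $3c_{\ell\ell'}^2$ by $1$ and gives the interference factor of \cite{cf}. Its amplitude is the exact density matrix taken between two nuclei.
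\item An eigenfunction is localised whenever its eigenvalue is not a threshold (Proposition~\ref{prop:thresholds}). Thus the assumption in Theorem~\ref{th:ion}.2 holds if no threshold of $H'$ is an eigenvalue. For $N=2$, the only threshold is $0$, which is not an eigenvalue (see \cite{fs} for several nuclei). For $N>2$, we do not treat slowly decaying threshold eigenfunctions of the ion.
\item Under this assumption, and if the last denominator is nonzero, we obtain the shake-off formula
\[
\frac{\sigma(\omega)-\sigma^+(\omega)}{\sigma^+(\omega)}\longrightarrow\frac{\sum_aZ_a^2\|(1-P)g_a\|^2}{\sum_aZ_a^2\|Pg_a\|^2}.
\]
It holds unconditionally for the ground states of helium and ${\rm H}_2$, because $\psi$ and the ground state of $H'$ are positive. For helium, the right-hand side was evaluated numerically in \cite{fo} and is about $1.64\%$.
\item No symmetry is imposed on $\psi$, and the proofs are unchanged for spinor-valued functions. Hence the results cover electrons obeying the Pauli principle.
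\item If all the $g_a$ vanish, Theorem~\ref{th:total} only says that $\sigma(\omega)=o(\omega^{-4})$.
\end{enumerate}
\end{remark}

The leading term is easy to guess. The operator $D$ annihilates the electron-electron distances. Near the collision $a$, the cusp of $\psi$ is $-\frac12Z_a|x_j-R_a|\,g_a$, and the Fourier transform of $|y|$ is $-8\pi|\xi|^{-4}$. Pairing two differentiated cusps on the sphere $|\xi|^2=\lambda$ gives $\frac43Z_a^2\|g_a\|^2\lambda^{-5/2}$, which is the contribution of $a$ to $\mu(\lambda)$.

Two further arguments turn this into a proof. A Mourre estimate in energy windows of width $\sqrt\lambda$ shows that $\mu$ is smooth on that scale. This lets us recover $\mu$ from complex energies, where the cusps can be paired explicitly. A flux inequality in a cone then shows that the fast electron leaves without changing the energy of the ion. This controls the infinitely many Rydberg channels at once.

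Section~\ref{s:facts} contains the notation and the results we quote. Section~\ref{s:cusp} describes $\psi$ at electron-nucleus collisions. The resolvent estimates are derived in Section~\ref{s:resolvent}. Theorems~\ref{th:total} and~\ref{th:ion} are proved in Sections~\ref{s:total} and~\ref{s:ion}. Two technical lemmas are proved in the Appendix.

\section{Notation and well-known facts.}\label{s:facts}

The scalar product is linear on the right. We set $\jx=(1+|x|^2)^{1/2}$ and $\|u\|_s=\|\jx^su\|$, and we call $\rL^2_s$ the corresponding space. We write $R(z)=(H-z)^{-1}$, $\lambda=k^2$ with $k$ large, and $\partial_\epsilon=\epsilon\cdot\nabla$ on $\R^3$. Constants $C$ never depend on the spectral parameter. Let
\[
W=1+\sum_{j,\ell}|x_j-R_\ell|^{-1}+\sum_{i<j}|x_i-x_j|^{-1}.
\]
Hardy's inequality gives $\|Wu\|\leq C(\|\nabla u\|+\|u\|)$. For each $j$, we split $H=-\Delta_{x_j}+H'_j+I_j$, where $H'_j$ is $H'$ acting on $\ux_j$ and $I_j$ gathers the terms of $V$ that involve $x_j$.

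We use the Riemann--Lebesgue lemma in the following form. If $h$ is integrable and $\vartheta$ is a real Lipschitz function with $\nabla\vartheta\neq0$ almost everywhere, then $\int e^{ik\vartheta}h\to0$ as $k\to\infty$. If $\vartheta\geq0$, one may replace $k$ by $k+i\eta$, uniformly in $\eta\geq0$.

\begin{proposition}\label{prop:regularity}
{\rm(\cite{ka,hhs}, \cite[Theorem 1.5]{fhhs1}.)} The function $\psi$ is locally Lipschitz and, almost everywhere,
\[
|\nabla\psi(x)|+|\nabla^2\psi(x)-\psi(x)\nabla^2\mathcal F(x)|\leq C\sup_{|x'-x|\leq1}|\psi(x')| .
\]
Here $\mathcal F$ is a linear combination of the functions $\tau(|y|)|y|$, with $y=x_i-x_j$ or $y=x_j-R_\ell$, and of the functions $\tau(|y|)\tau(|y'|)(y\cdot y')\ln(|y|^2+|y'|^2)$, with $y=x_i-R_\ell$, $y'=x_j-R_\ell$, $i\neq j$. The function $\tau\in\rC_c^\infty(\R;\R)$ equals $1$ near $0$.
\end{proposition}

The supremum is bounded by a constant times the $\rL^2$-norm of $\psi$ on the ball of radius $2$ \cite[Section C.1]{si}. It is therefore $O(\jx^{-s})$ for all $s$.

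\begin{proposition}\label{prop:thresholds}
{\rm(\cite{pss,fh1,fh2}.)} The thresholds of an operator of the form \eqref{eq:H} form a closed countable set. Its eigenvalues can accumulate only at thresholds, and its non-threshold eigenfunctions decay exponentially.
\end{proposition}

\begin{proposition}\label{prop:jmp}
{\rm(\cite{mo}, \cite[Theorem 2.2]{jmp}.)} Let $K$ and $A$ be self-adjoint operators such that $e^{-i\theta A}Ke^{i\theta A}=K+B(\theta)$, where $B(\theta)$ is bounded and smooth in $\theta$ for the operator norm. Assume that $\un_J(K)B'(0)\un_J(K)\geq c\,\un_J(K)$, for some $c>0$ and some open interval $J$. Then, for any $n\geq1$ and any compact $J'\subset J$,
\[
\sup_{\Re\zeta\in J',\ \Im\zeta>0}\bigl\|\langle A\rangle^{-n}(K-\zeta)^{-n}\langle A\rangle^{-n}\bigr\|<\infty .
\]
\end{proposition}

The next lemma is a stationary form of the smoothing estimates of Kato and Yajima \cite{ky}.

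\begin{lemma}\label{lm:smoothing}
For $\lambda\in\R$ and $v\in\rW^{2,2}(\R^{3N})$, let $\mathcal N=\|(H-\lambda)v\|+\|v\|$. Then
\begin{gather}
\|(-\Delta-\lambda)v\|\leq C\mathcal N,\qquad\|Wv\|^2\leq C\|v\|\,\mathcal N,\label{eq:kato}\\
\|\langle x_j\rangle^{-1}\nabla_{x_j}v\|^2\leq C(\|\nabla v\|+\|v\|)\,\mathcal N.\label{eq:local}
\end{gather}
\end{lemma}

Let $\un_c$ be the indicator function of the unit cube centred at $c\in\mathbb Z^{3N}$. An operator $\Gamma$, possibly depending on $k$, is {\em quasi-local} if $\|\un_c\Gamma\un_{c'}\|\leq C_n\langle c-c'\rangle^{-n}$ for all $n$. Products of such operators are quasi-local.

\begin{lemma}\label{lm:quasi}
Let $\Gamma$ be quasi-local and let $b,b'$ be bounded functions.
\begin{enumerate}
\item $\Gamma$ is bounded on $\rL^2_s$ for all real $s$.
\item If $s,s'\geq0$ and $|\nabla b|\leq C\jx^{-s-s'}$, then $\jx^s[b,\Gamma]\jx^{s'}$ is bounded.
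\item If $\jx+\langle x'\rangle\leq C\langle x-x'\rangle$ for $x\in{\rm supp}\,b$ and $x'\in{\rm supp}\,b'$, then $\jx b\Gamma b'\jx$ is bounded.
\item For $m\in\rC_c^\infty(\R^3)$ and $h\in\rC_c^\infty(\R)$, the operators $m(-i\nabla_{x_j}/k)$, $h(H'_j)$, $\nabla_{\ux_j}h(H'_j)$, and $\Pi_{j,\phi}$ are quasi-local. For the first one, the norm in 2 is $O(1/k)$.
\end{enumerate}
\end{lemma}

\section{Electron-nucleus collisions.}\label{s:cusp}

The analytic decomposition used in \cite{jn} holds near a single two-particle collision. Since we integrate over the positions of all the other electrons, we need a weaker statement that holds globally. For $a=(j;\ell)$, we set $y_a=x_j-R_\ell$ and $r_a=|y_a|$. We also view $g_a$ as a function on $\R^{3N}$ that does not depend on $x_j$, so that $Hg_a=(H'_j+I_j)g_a$.

\begin{lemma}\label{lm:cusp}
Let $a=(j;\ell)$ and $s\geq0$.
\begin{enumerate}
\item We have $|g_a|+|\nabla g_a|\leq C\langle\ux_j\rangle^{-s}$ and $\nabla^2g_a\in\rL^2_s(\R^{3N-3})$.
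\item We have $\|\psi(R_a+y;\cdot)-g_a\|_s\leq C\min(|y|;1)$.
\item Let $G_a(y)=\langle g_a,\psi(R_a+y;\cdot)\rangle$ and
\[
\cG_a(r)=2\Re\int_{\mathbb S^2}(\epsilon\cdot\theta)^2\bigl(G_a(r\theta)-G_a(0)\bigr)\,d\theta .
\]
Then $|\cG_a'(r)|\leq C\langle r\rangle^{-s}$ and $\cG_a'(r)=-\frac{4\pi}3Z_a\|g_a\|^2+O(r^{1/2})$ as $r\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
All the bounds involving at most one derivative follow from $|\psi|+|\nabla\psi|\leq C_s\jx^{-s}$. The second derivatives of $\mathcal F$ in $\ux_j$ are bounded by a constant times those terms of $W$ that are not of the form $|x_j-R_{\ell'}|^{-1}$. Hence $\nabla^2_{\ux_j}\psi(R_a+y;\cdot)$ is bounded in $\rL^2_s$, uniformly for almost all $y$. Letting $y\to0$ gives 1.

The eigenvalue equation yields, in the sense of distributions,
\[
\Delta G_a(y)=\bigl\langle(H'-E)g_a,\psi(R_a+y;\cdot)\bigr\rangle+\bigl\langle g_a,(I_j\psi)(R_a+y;\cdot)\bigr\rangle .
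\]
Near $0$, this is $-Z_aG_a(0)/|y|$ plus a bounded function, because $G_a$ is Lipschitz. Thus $G_a+\frac12Z_aG_a(0)|y|$ has a bounded Laplacian, and it is of class $\rC^{1,1/2}$ near $0$. Its linear part is odd and does not contribute to $\cG_a$. Since $G_a(0)=\|g_a\|^2$, we get 3.
\end{proof}

For $y\in\R^3$, let $r=|y|$, $\hat y=y/r$, and $f(y)=-\partial_\epsilon r^{-1}=(\epsilon\cdot\hat y)\,r^{-2}$. We write $f_a=f(y_a)$. Differentiating the eigenvalue equation, we obtain
\begin{equation}\label{eq:F}
F:=-(H-E)D\psi=(DV)\psi=\sum_aZ_af_a\psi\ \in\rW^{-1,2}(\R^{3N}).
\end{equation}
For $\kappa=k+i\eta$ with $0\leq\eta\leq1$, we define
\begin{equation}\label{eq:phi}
q(r)=\frac{e^{i\kappa r}-1}{\kappa^2r},\qquad\varphi(y)=-\partial_\epsilon q=\frac{\epsilon\cdot\hat y}{\kappa^2r^2}\int_0^{\kappa r}te^{it}\,dt,
\end{equation}
and $\varphi_a=\varphi(y_a)$. We have $(-\Delta-\kappa^2)q=1/r$, hence $(-\Delta-\kappa^2)\varphi=f$. Near $0$, $\varphi$ behaves like $\frac12\partial_\epsilon|y|$. It is thus the differentiated cusp, continued as an outgoing wave of energy $\kappa^2$. From \eqref{eq:phi},
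\begin{equation}\label{eq:phi-bounds}
|\varphi|\leq\min\Bigl(\frac12;\frac2{kr}\Bigr),\qquad\Bigl|\kappa\varphi+i\,\frac{\epsilon\cdot\hat y}r\,e^{i\kappa r}\Bigr|\leq\min\Bigl(\frac1r;\frac2{kr^2}\Bigr).
\end{equation}
For $\eta>0$, we have $\varphi\in\rW^{1,2}(\R^3)$ and $\|\varphi\|\leq Ck^{-1}\eta^{-1/2}$. Our basic decomposition is
\begin{equation}\label{eq:basic}
f_a\psi=(H-\kappa^2)(\varphi_ag_a)+f_a(\psi-g_a)-\varphi_aHg_a .
\end{equation}

\section{Resolvent estimates at high energy.}\label{s:resolvent}

\begin{proposition}\label{prop:lap}
For any $n_0$, there exist $\lambda_0$ and $C$ such that, for $1\leq n\leq n_0$, $\lambda\geq\lambda_0$, and $\varepsilon>0$,
\[
\bigl\|\jx^{-n}R(\lambda+i\varepsilon)^n\jx^{-n}\bigr\|\leq C\,k^{-n}.
\]
\end{proposition}

For potentials that behave well under dilations, such bounds are due to Jensen \cite{je}. With several nuclei, a dilation moves the singularities. As in Hunziker's work \cite{hu}, we use a flow that fixes the nuclei. The commutator then loses its positivity near them, but we recover it in windows of width $\delta k$.

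\begin{proof}
Let $Y$ be a smooth real vector field on $\R^3$ that vanishes near the nuclei and satisfies $Y(y)=y$ for large $|y|$. Let $Y_\theta$ be its flow and
\[
A=-\frac i2\sum_j\bigl(Y(x_j)\cdot\nabla_{x_j}+\nabla_{x_j}\cdot Y(x_j)\bigr).
\]
The group $e^{i\theta A}$ applies $Y_\theta$ to each electron. The maps $Y_\theta$ are bi-Lipschitz and fix the nuclei, and their $\theta$-derivatives are Lipschitz. So each $\theta$-derivative of $|Y_\theta(y)-Y_\theta(y')|^{-1}$ is $O(|y-y'|^{-1})$, locally uniformly in $\theta$. It follows that $\theta\mapsto e^{-i\theta A}He^{i\theta A}$ is smooth with values in the bounded operators from $\rW^{2,2}$ to $\rL^2$. Its derivatives $H_1,H_2,\dots$ at $0$ are second order operators with bounded coefficients, plus potentials that are $O(W)$. Since the Jacobian matrix of $Y$ is the identity outside a ball,
\begin{equation}\label{eq:H1}
\langle v,H_1v\rangle\geq2\|\nabla v\|^2-C\sum_j\|\langle x_j\rangle^{-1}\nabla_{x_j}v\|^2-C\langle v,Wv\rangle .
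\end{equation}

For large $\lambda$, set
\[
S=\lambda(H+\lambda)^{-1},\qquad K=k(1-2S)=k(H-\lambda)(H+\lambda)^{-1},\qquad\tilde A=A/k .
\]
Conjugation by $\jx^s$ adds to $H$ a first order operator with bounded coefficients. By Hardy's inequality, for $0\leq s\leq n_0$ and $\lambda$ large,
\begin{equation}\label{eq:S}
\|Su\|_s+k^{-1}\|\nabla Su\|_s+k^{-2}\|\nabla^2Su\|_s\leq C\|u\|_s .
\end{equation}
The iterated commutators of $S$ with $A$ are linear combinations of products $S(\lambda^{-1}H_{n_1}S)\cdots(\lambda^{-1}H_{n_p}S)$, so they also satisfy \eqref{eq:S}. This has two consequences.

First, $e^{-i\theta\tilde A}Ke^{i\theta\tilde A}=K+B(\theta)$, and each derivative of $B$ is bounded uniformly in $\lambda$. Second,
\begin{equation}\label{eq:weights}
\|\langle\tilde A\rangle^nS^n\jx^{-n}\|\leq C\qquad(n\leq n_0).
\end{equation}
Indeed, by commutation, $\tilde A^nS^n$ is a sum of products of $n$ factors $S'$ or $\tilde AS'$, where $S'$ is $S$ or one of its iterated commutators with $\tilde A$. Each factor is uniformly bounded from $\rL^2_s$ to $\rL^2_{s-1}$.

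We turn to the Mourre estimate. Let $0<\delta<1$, let $u$ be a unit vector in the range of $\un_{]-\delta;\delta[}(K)$, and let $v=2Su=(1-K/k)u$. Then $\|v\|=1+O(1/k)$, and $(H-\lambda)v=2kKu$ has norm at most $2\delta k$. Lemma~\ref{lm:smoothing} gives
\[
\|\nabla v\|^2=\lambda+O(k),\qquad\langle v,Wv\rangle\leq Ck^{1/2},\qquad\|\langle x_j\rangle^{-1}\nabla_{x_j}v\|^2\leq C(\delta\lambda+k).
\]
Since $B'(0)=2\lambda^{-1}SH_1S$, we deduce from \eqref{eq:H1} that
\[
\langle u,B'(0)u\rangle=(2\lambda)^{-1}\langle v,H_1v\rangle\geq1-C\delta-C/k .
\]
We fix $\delta$ and $\lambda_0$ such that this is at least $1/2$ for $\lambda\geq\lambda_0$.

For any sequence of values $\lambda\geq\lambda_0$, the direct sums of the operators $K$ and of the operators $\tilde A$ satisfy the assumptions of Proposition~\ref{prop:jmp}. Therefore
\begin{equation}\label{eq:K}
\|\langle\tilde A\rangle^{-n}(K-\zeta)^{-n}\langle\tilde A\rangle^{-n}\|\leq C\qquad(|\zeta|\leq\delta/2,\ \Im\zeta>0),
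\end{equation}
with $C$ independent of $\lambda\geq\lambda_0$.

Finally, let $z=\lambda+i\varepsilon$. The claim is trivial if $\varepsilon\geq\delta k$. Otherwise, $\zeta=k(z-\lambda)/(z+\lambda)$ is allowed in \eqref{eq:K}, and the resolvent identity gives
\[
kR(z)=k^{-1}S+2S(K-\zeta)^{-1}S .
\]
All these operators commute. We expand the $n$th power and use \eqref{eq:S}, \eqref{eq:weights}, and \eqref{eq:K}.
\end{proof}

From now on, $n_0=49$. By the case $n=1$, the spectrum of $H$ above $\lambda_0$ is absolutely continuous. Since $D\psi$ is localised, the case $n=2$ shows that the density $\mu(\lambda)=\pi^{-1}\Im\langle D\psi,R(\lambda+i0)D\psi\rangle$ is continuous there.

\section{Expansion of the total cross section.}\label{s:total}

We study $\cM(\kappa)=\langle F,R(\kappa^2)F\rangle$. In the next two lemmas, $\kappa=k+i\eta$, and the estimates are uniform for
\begin{equation}\label{eq:eta}
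k^{-1/8}\leq\eta\leq48\,k^{-1/8}.
\end{equation}
Set
\begin{align*}
F^0&=\sum_aZ_af_ag_a,&w&=\sum_aZ_a\varphi_ag_a,\\
u^0&=\sum_aZ_af_a(\psi-g_a),&u^1&=\sum_aZ_a\varphi_aHg_a,
\end{align*}
and define $\tilde w$ and $\tilde u^1$ by replacing $\varphi$ with $\overline\varphi$. By \eqref{eq:basic},
\[
F=F^0+u^0=(H-\kappa^2)w+u^0-u^1=(H-\overline\kappa^2)\tilde w+u^0-\tilde u^1 .
\]
As in the variational principles of scattering theory, this leads to an identity whose last term is quadratic in the remainders:
\begin{equation}\label{eq:variational}
\cM(\kappa)=T_1+T_2-T_3+\bigl\langle u^0-\tilde u^1,R(\kappa^2)(u^0-u^1)\bigr\rangle,
\end{equation}
where $T_1=\langle F^0,w\rangle$, $T_2=\langle u^0,w\rangle+\langle\tilde w,u^0\rangle$, and $T_3=\langle\tilde w,u^1\rangle$.

\begin{lemma}\label{lm:remainder}
The imaginary part of the last term in \eqref{eq:variational} is $O(k^{-33/16})$.
\end{lemma}

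\begin{proof}
Let $z=\kappa^2$, $\nu=\Im z\geq k^{7/8}$, and $\|u\|_*=\||H-z|^{-1/2}u\|$. Then $|\langle u,R(z)u'\rangle|\leq\|u\|_*\|u'\|_*$. We have
\begin{equation}\label{eq:star}
\|u\|_*\leq k^{-7/16}\|u\|,\qquad\|u\|_*\leq C(\ln k)\,\|r_au\| .
\end{equation}
The first bound is obvious. For the second, it suffices to show that $\|W|H-z|^{-1/2}\|\leq C\ln k$. By \eqref{eq:kato}, $\|W\un(|H-\Re z|\leq t)\|\leq Ct^{1/2}$ for $t\geq1$. So each of the $O(\ln k)$ dyadic spectral shells with $\nu\leq|H-z|\leq4k^2$ contributes $O(1)$. The rest of the spectrum contributes $O(1)$ by Hardy's inequality.

Consider $u^1$. By Lemma~\ref{lm:cusp}, \eqref{eq:phi-bounds}, and Hardy's inequality in $\ux_j$,
\[
\|\varphi_a(Hg_a+Z_ag_a/r_a)\|\leq Ck^{-1}\eta^{-1/2}\leq Ck^{-3/4}.
\]
Moreover, $\|\un(r>k^{-1/2})\varphi/r\|\leq Ck^{-3/4}$ and $\|\un(r\leq k^{-1/2})\varphi\|\leq Ck^{-5/4}$. By \eqref{eq:star}, $\|u^1\|_*\leq Ck^{-19/16}$. The same holds for $\tilde u^1$.

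Consider $u^0$. At fixed $y_a$, the $\rL^2$-norms in $\ux_j$ of $f_a(\psi-g_a)$ and of its gradient are at most $C\min(r_a^{-1};r_a^{-2})$ and $Cr_a^{-2}$. We split this function with the cut-off $\tau(k^{3/4}r_a)$. The inner part $v_1$ satisfies $\|r_av_1\|\leq Ck^{-9/8}$. The outer part $v_2$ satisfies $\|v_2\|\leq C$ and $\|\nabla v_2\|\leq Ck^{3/8}$, hence $\|\un(H>k^2/2)v_2\|\leq Ck^{-5/8}$. By \eqref{eq:star}, we can write $u^0=u'+u''$ with
\[
\|u'\|_*\leq Ck^{-17/16},\qquad u''=\un(H\leq k^2/2)u'',\qquad\|u''\|\leq C .
\]
Then $\|u''\|_*\leq C/k$ and $\Im\langle u'',R(z)u''\rangle=\nu\|R(z)u''\|^2\leq Ck^{-3}$. Every other product is bounded by $Ck^{-1}k^{-17/16}$.
\end{proof}

It remains to pair the cusps.

\begin{lemma}\label{lm:main}We have $\Im(T_1+T_2-T_3)=\frac{4\pi}{3k}\,\cE(k)+o(k^{-2})$.
\end{lemma}

\begin{proof}
We call a quantity {\em negligible} if it equals $\kappa^{-2}(c+o(1))$ for some real constant $c$. Its imaginary part is then $o(k^{-2})$. We have $T_n=\sum_{a,b}Z_aZ_bT_n^{ab}$ with
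\begin{gather*}
T_1^{ab}=\int f_a\varphi_b\,\overline{g_a}\,g_b,\qquad T_2^{ab}=\int f_a\varphi_b\,2\Re\bigl(\overline{g_b}(\psi-g_a)\bigr),\\
T_3^{ab}=\int\varphi_a\varphi_b\,\overline{g_a}\,Hg_b .
\end{gather*}
If $h$ is a function on $\R^3$ such that $h/r^2$ and $\nabla h/r$ are integrable, an integration by parts and the Riemann--Lebesgue lemma give
\begin{equation}\label{eq:ipp}
\kappa^2\int\varphi h=\int\frac{e^{i\kappa r}-1}r\,\partial_\epsilon h=-\int fh+o(1).
\end{equation}

{\em The terms $T_1^{aa}$ and $T_2^{aa}$.} Since $r^2f\varphi=-(\epsilon\cdot\hat y)^2q'(r)$, spherical coordinates give
\[
T_1^{aa}=\frac{4\pi}3\,q(0)\,\|g_a\|^2=\frac{4\pi i}{3\kappa}\,\|g_a\|^2,\qquad\kappa^2T_2^{aa}=\int_0^\infty\frac{e^{i\kappa r}-1}r\,\cG_a'(r)\,dr .
\]
The last integral is $O(\ln k)$. By Lemma~\ref{lm:cusp}, $\cG_a'(r)=\cG_a'(0)e^{-r}+rh(r)$ with $h$ integrable. So its imaginary part is $\cG_a'(0)\arctan(k/(1+\eta))+o(1)$. We obtain
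\begin{equation}\label{eq:diagonal}
\Im(T_1^{aa}+T_2^{aa})=\frac{4\pi}{3k}\,\|g_a\|^2\Bigl(1-\frac{\pi Z_a}{2k}\Bigr)+o(k^{-2}).
\end{equation}

{\em The terms $T_1^{ab}$ and $T_2^{ab}$ for $a=(j;\ell)$, $b=(j;\ell')$, $\ell\neq\ell'$.} We have $\kappa^2\varphi=-\partial_\epsilon(e^{i\kappa r}/r)-f$, and $\varphi$ is the convolution of $f$ with $e^{i\kappa r}/(4\pi r)$. Therefore
\begin{align*}
\kappa^2\int_{\R^3}f_a\varphi_b\,dx_j+\int_{\R^3}f_af_b\,dx_j&=4\pi(\partial_\epsilon\varphi)(R_{\ell'}-R_\ell)\\
&=4\pi c_{\ell\ell'}^2\,\frac{e^{ikd_{\ell\ell'}}}{d_{\ell\ell'}}+o(1).
\end{align*}
The second integral is a real constant. Hence
\begin{equation}\label{eq:interference}
\Im(T_1^{ab}+T_1^{ba})=\frac{4\pi}{k^2}\,c_{\ell\ell'}^2\,\frac{\sin(kd_{\ell\ell'})}{d_{\ell\ell'}}\ 2\Re\langle g_a,g_b\rangle+o(k^{-2}).
\end{equation}
Next, $T_2^{ab}=\int_{\R^3}\varphi_bh$ with $h=2f_a\Re\bigl(G_b(y_b)-G_b(R_a-R_b)\bigr)$. This real function satisfies $|h|\leq C\min(r_a^{-1};r_a^{-2})$ and $|\nabla h|\leq C\min(r_a^{-2};r_a^{-3})$. By \eqref{eq:ipp}, $T_2^{ab}$ is negligible.

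{\em The terms $T_1^{ab}$ and $T_2^{ab}$ for different electrons.} We first integrate over all the variables except $y_b$. The function $f_a$ is locally integrable and does not depend on $y_b$. So both terms have the form $\int\varphi h$, where $h$ and $\nabla h$ are bounded and rapidly decreasing. For $T_2^{ab}$, $h$ is real, and the term is negligible by \eqref{eq:ipp}. Also $\kappa^2T_1^{ab}\to-\int f_af_b\,\overline{g_a}\,g_b$, so $T_1^{ab}+T_1^{ba}$ is negligible.

{\em The terms $T_3^{ab}$.} By \eqref{eq:phi-bounds},
\begin{equation}\label{eq:product}
\kappa^2\varphi_a\varphi_b=-\frac{(\epsilon\cdot\hat y_a)(\epsilon\cdot\hat y_b)}{r_ar_b}\,e^{i\kappa(r_a+r_b)}+\rho_{ab},
\end{equation}
where $|\rho_{ab}|\leq C(r_ar_b)^{-1}$ and $\rho_{ab}\to0$ almost everywhere. For different electrons, $(r_ar_b)^{-1}|g_a||Hg_b|$ is integrable by Lemma~\ref{lm:cusp}. Dominated convergence and the Riemann--Lebesgue lemma give $\kappa^2T_3^{ab}\to0$.

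For the same electron $j$, we have $T_3^{ab}=\int_{\R^3}\varphi_a\varphi_bU\,dx_j$, where $U$ is the sum of $-\langle g_a,g_b\rangle\sum_\ell Z_\ell|x_j-R_\ell|^{-1}$ and of a bounded Lipschitz function. If $a=b$, the term $-Z_a\|g_a\|^2/r_a$ of $U$ has a negligible contribution. Indeed, $\kappa^2\int\varphi^2r^{-1}dy$ is holomorphic for $\Im\kappa>0$ and invariant under positive dilations of $\kappa$. It is thus constant, and it is real at $\kappa=i$. We remove this term from $U$.

In all cases, $(r_ar_b)^{-1}U$ is now locally integrable. We split the integral with a smooth cut-off that equals $1$ on a large ball. The inner part is $o(k^{-2})$, as above. In the outer part, $U$ and $\nabla U$ are bounded, $|\nabla(r_a+r_b)|\geq1$, and
\[
|\rho_{ab}|\leq Ck^{-1}r_a^{-3}e^{-\eta r_a}+Ck^{-2}r_a^{-4}.
\]
One integration by parts in the first term of \eqref{eq:product} shows that this part is $O(k^{-3}\eta^{-1})$. So every $T_3^{ab}$ is negligible.

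We conclude by summing \eqref{eq:diagonal} and \eqref{eq:interference}, since $\sum_j\langle g_{(j;\ell')},g_{(j;\ell)}\rangle=\gamma(R_\ell;R_{\ell'})$.
\end{proof}

We return to the real axis by extrapolation.

\begin{proof}[Proof of Theorem~\ref{th:total}]
Let $k^2=E+\omega$. By \eqref{eq:F} and the spectral theorem,
\[
\cM(\kappa)=(\kappa^2-E)^2\langle D\psi,R(\kappa^2)D\psi\rangle+(\kappa^2-E)\|D\psi\|^2+\langle D\psi,(H-E)D\psi\rangle .
\]
The last term is a real constant, as $D\psi\in\rW^{1,2}$. Let $X(\eta)=\Im\cM(k+i\eta)$ for $0<\eta\leq1$. By Proposition~\ref{prop:lap}, the derivatives of $X$ of order at most $48$ are $O(k^3)$. In particular, $X$ extends to $0$, with $X(0)=\pi\omega^2\mu(k^2)$. Its finite difference of order $48$ and step $k^{-1/8}$ is $O(k^3k^{-6})$, that is
\[
X(0)=\sum_{n=1}^{48}(-1)^{n+1}\binom{48}n\,X(nk^{-1/8})+O(k^{-3}).
\]
The coefficients add up to $1$. By \eqref{eq:variational} and Lemmas~\ref{lm:remainder} and~\ref{lm:main}, we get $X(0)=\frac{4\pi}{3k}\cE(k)+o(k^{-2})$. Finally, $\sigma(\omega)=16\pi\alpha\,\omega^{-3}X(0)$ and $k=\sqrt\omega+O(\omega^{-1/2})$.
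\end{proof}

\section{Final state of the ion.}\label{s:ion}

We first express the partial cross sections through the resolvent. For a bounded operator $G$, let $\underline\mu_G(\lambda)$ and $\overline\mu_G(\lambda)$ be the lower and upper limits, as $\varepsilon\to0^+$, of
\[
\frac\varepsilon\pi\,\|GR(\lambda+i\varepsilon)D\psi\|^2 .
\]

\begin{lemma}\label{lm:channel}
There exists a function $\mu_{j,\phi}$ satisfying \eqref{eq:partial}, and $\mu_{j,\phi}\geq\underline\mu_{\Pi_{j,\phi}}$ almost everywhere. If $\phi_1,\dots,\phi_p$ are orthonormal, localised eigenfunctions of $H'$ and $\sum_n\Pi_{j,\phi_n}\leq G^*G$, then $\sum_n\mu_{j,\phi_n}\leq\overline\mu_G$ almost everywhere.
\end{lemma}

\begin{proof}
The projection $\Pi=\Pi_{j,\phi}$ commutes with $\Delta_{x_j}$, with $H_j'$, and with functions of $x_j$. Hence $[H,\Pi]=[\tilde I,\Pi]$, where $\tilde I=\sum_{i\neq j}(|x_j-x_i|^{-1}-\langle x_j\rangle^{-1})$. We have
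\[
|\tilde I|\leq C\langle x_j\rangle^{-2}\langle\ux_j\rangle^2\Bigl(1+\sum_{i\neq j}|x_j-x_i|^{-1}\Bigr).
\]
Since $\phi$ and $\nabla\phi$ are localised, Hardy's inequality shows that $\jx[H,\Pi]\jx$ is bounded.

By Proposition~\ref{prop:lap} and Kato's theory of smooth operators \cite[Section XIII.7]{rs}, $\|\jx^{-1}e^{-itH}\un_J(H)u\|$ is square integrable in $t$, for any $u$. So the compression of $e^{itH}\Pi e^{-itH}$ to the range of $\un(H>\lambda_0)$ has a weak limit $Q$ as $t\to+\infty$. This limit commutes with $H$ and satisfies $0\leq Q\leq1$. The left-hand side of \eqref{eq:partial} is therefore a measure in $J$, dominated by $\mu\,d\lambda$. This defines $\mu_{j,\phi}$.

Taking the Abel mean in \eqref{eq:partial} and using Plancherel's theorem, we get
\begin{align*}
\int_J\mu_{j,\phi}&=\lim_{\varepsilon\to0}\frac\varepsilon\pi\int_\R\|\Pi R(\lambda+i\varepsilon)\un_J(H)D\psi\|^2d\lambda\\
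&=\lim_{\varepsilon\to0}\frac\varepsilon\pi\int_J\|\Pi R(\lambda+i\varepsilon)D\psi\|^2d\lambda .
\end{align*}
The second equality holds because $\varepsilon\int\|R(\lambda+i\varepsilon)(\un_J(H)-\un_J(\lambda))D\psi\|^2d\lambda\to0$, by the spectral theorem. By Proposition~\ref{prop:lap}, $\varepsilon\|R(\lambda+i\varepsilon)D\psi\|^2$ is uniformly bounded. Both inequalities follow from Fatou's lemma.
\end{proof}

The next result is a precise form of the sudden approximation.

\begin{proposition}\label{prop:sudden}
Let $G=\Pi_{j,\phi}$, or $G=h(H'_j)$ with $h\in\rC_c^\infty(\R;[0;1])$. As $\lambda\to\infty$, both $\lambda^{5/2}\underline\mu_G(\lambda)$ and $\lambda^{5/2}\overline\mu_G(\lambda)$ tend to $\frac43\sum_\ell Z_\ell^2\|Gg_{(j;\ell)}\|^2$.
\end{proposition}

We prepare its proof with three lemmas. The first one replaces $D\psi$ by a sum of spherical waves. With $\tau$ as in Proposition~\ref{prop:regularity}, set
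\[
s_k(y)=2\tau'(r)\,\frac{\epsilon\cdot\hat y}r\,e^{ikr},\qquad u_k=\sum_aZ_a\,s_k(y_a)\,g_a,\qquad\Psi=kR(\lambda+ik\eta)u_k,
\]
where $0<\eta\leq1$. The family $(u_k)$ is bounded in every $\rL^2_s$. On $\rW^{-1,2}$, we define a seminorm, with values in $[0;+\infty]$, by
\[
[u]_\lambda^2=\limsup_{\eta\to0}\ \eta\,\|kR(\lambda+ik\eta)u\|^2 .
\]

\begin{lemma}\label{lm:source}
As $\lambda\to\infty$, we have $[(\lambda-E)D\psi+u_k]_\lambda\to0$.
\end{lemma}

\begin{proof}
Since $\eta\|kR(\lambda+ik\eta)u\|^2=\Im\langle u,kR(\lambda+ik\eta)u\rangle$, Proposition~\ref{prop:lap} gives $[u]_\lambda\leq C\|u\|_1$. Also, $[(H-\lambda)v]_\lambda=0$ for $v\in\rW^{1,2}$. For $u\in\rC_c^\infty$, it follows that $[u]_\lambda=\lambda^{-1}[Hu]_\lambda\to0$. By density, $[u]_\lambda\to0$ for every fixed $u\in\rL^2_1$.

Take $\kappa=k$ in \eqref{eq:phi} and let $\tau_a=\tau(r_a)$. The localised version of \eqref{eq:basic} is
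\[
f_a\psi=(H-\lambda)(\tau_a\varphi_ag_a)+f_a(\psi-\tau_ag_a)+(2\nabla\tau_a\cdot\nabla\varphi_a+\varphi_a\Delta\tau_a)g_a-\tau_a\varphi_aHg_a .
\]
By Lemma~\ref{lm:cusp}, the second term is a fixed element of $\rL^2_1$. The third term is $s_k(y_a)g_a+O(1/k)$ in $\rL^2_1$. The fourth is $O(k^{-1/2})$ in $\rL^2_1$, by \eqref{eq:phi-bounds}. Thus $[F-u_k]_\lambda\to0$. We conclude with $F=-(H-\lambda)D\psi-(\lambda-E)D\psi$.
\end{proof}

\begin{lemma}\label{lm:wkb}
Let $u_k'=\sum_aZ_a\,s_k(y_a)\,g_a'$, where the $g_a'$ are localised functions on $\R^{3N-3}$. Then
\[
\lim_{k\to\infty}\lim_{\eta\to0}\,\langle u_k',\Psi\rangle=\frac{4\pi i}3\sum_aZ_a^2\langle g_a',g_a\rangle .
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:lap} with $n=2$, $\langle u_k',\Psi\rangle$ is Lipschitz in $\eta$, uniformly in $k$. We may therefore exchange the limits. For fixed $\eta>0$, the function
\[
b_\eta(y)=i\,\frac{\epsilon\cdot\hat y}r\int_0^re^{-\eta(r-t)/2}\,\tau'(t)\,dt
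\]
belongs to the Schwartz class and vanishes near $0$. A direct computation gives
\[
k^{-1}(H-\lambda-ik\eta)\bigl(e^{ikr_a}b_\eta(y_a)g_a\bigr)=s_k(y_a)g_a+k^{-1}e^{ikr_a}H\bigl(b_\eta(y_a)g_a\bigr).
\]
Hence $\Psi-\sum_aZ_ae^{ikr_a}b_\eta(y_a)g_a\to0$ in $\rL^2$ as $k\to\infty$.

In the scalar product with $u_k'$, the terms with $a\neq b$ have the phase $k(r_a-r_b)$. They tend to $0$ by the Riemann--Lebesgue lemma. The diagonal terms do not depend on $k$. As $\eta\to0$, they tend to $Z_a^2\langle g_a',g_a\rangle$ times $\frac{4\pi i}3\int_0^\infty2\tau'(\tau-1)\,dr=\frac{4\pi i}3$.
\end{proof}

We come to the flux inequality. It is a stationary version of the geometric propagation estimates of scattering theory (cf.\ \cite{ew}): a fast electron that has entered a cone around its direction of motion stays there, away from the other particles. Only a lower bound is needed, since the total flux is known.

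\begin{lemma}\label{lm:flux}
Let $G=h(H_j')+c\,\Pi_{j,\phi}$, with $h\in\rC_c^\infty(\R;\R)$ and $c\in\R$. Then
\[
\liminf_{k\to\infty}\ \liminf_{\eta\to0}\ \eta\|G\Psi\|^2\geq\frac{4\pi}3\sum_\ell Z_\ell^2\|Gg_{(j;\ell)}\|^2 .
\]
\end{lemma}

\begin{proof}
All the constants below are independent of $k$ and $\eta$. Let $v=\jx^{-1}\Psi$. Proposition~\ref{prop:lap} gives $\|v\|\leq C$. The equation for $\Psi$ gives $\|(H-\lambda)v\|\leq C(k+\|\nabla v\|)$. Since $\|\nabla v\|^2\leq2\langle v,Hv\rangle+C$, we get $\|\nabla v\|\leq Ck$. By \eqref{eq:kato},
\begin{equation}\label{eq:apriori}
\|\jx^{-1}\Psi\|\leq C,\qquad\|W\jx^{-1}\Psi\|\leq Ck^{1/2}.
\end{equation}

Let $p=-i\nabla_{x_j}$. Take a unit vector $e\in\R^3$ and a real function $m\in\rC_c^\infty(\R^3)$ supported in $|\xi-e|<0.01$. The operator $\Gamma=m(p/k)G$ is self-adjoint and quasi-local, and it commutes with $H-I_j$. Set $\Phi=\Gamma\Psi$.

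Let $\be\in\R^{3N}$ be the vector with $x_j=e$ and $\ux_j=0$. Take a real function $\vartheta\in\rC_c^\infty(]0.9;0.95[)$ with $\int\vartheta^2=1$. For large $M$, define
\[
\tilde x=x+M\be,\qquad t(x)=\frac{\be\cdot\tilde x}{\langle\tilde x\rangle},\qquad\chi(x)=\int_{-\infty}^{t(x)}\vartheta^2,\qquad\beta(x)=\frac{\vartheta(t(x))}{\langle\tilde x\rangle^{1/2}} .
\]
We have $k^{-1}(H-\lambda)\Phi-i\eta\Phi=\Gamma u_k+k^{-1}[I_j,\Gamma]\Psi$. Taking the imaginary part of the scalar product with $\chi\Phi$, we obtain
\begin{equation}\label{eq:flux}
\eta\langle\Phi,\chi\Phi\rangle=k^{-1}\Im\langle\Phi,\nabla\chi\cdot\nabla\Phi\rangle+\Im\langle\Gamma u_k,\chi\Phi\rangle-k^{-1}\Im\langle\chi\Phi,[I_j,\Gamma]\Psi\rangle .
\end{equation}

{\em The first term.} We have $\nabla\chi=\beta^2\mathbf b$ with $\mathbf b=\be-t\,\tilde x/\langle\tilde x\rangle$. On the support of $\beta$, $|\mathbf b|\leq2$ and $\mathbf b\cdot\be=1-t^2\geq0.09$. Choose a cut-off $0\leq\tilde m\leq1$, supported in $|\xi-e|<0.02$, with $\tilde mm=m$. Choose $\tilde h\in\rC_c^\infty(\R)$ with $\tilde h(H_j')G=G$. Then $(-i\nabla/k-\be)\Phi=\Lambda\Phi$, where
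\[
\Lambda=\bigl((p/k-e)\,\tilde m(p/k)\ ;\ -ik^{-1}\nabla_{\ux_j}\tilde h(H_j')\bigr).
\]
For large $k$, $\|\Lambda\|\leq0.03$. By Lemma~\ref{lm:quasi}, $\|[\beta,\Lambda]\jx\|\leq C_M/k$. Together with \eqref{eq:apriori}, this gives $\|\beta\Lambda\Phi\|\leq0.03\|\beta\Phi\|+C_M/k$. So the first term is at least
\[
0.09\|\beta\Phi\|^2-2\|\beta\Phi\|\,\|\beta\Lambda\Phi\|\geq-C_Mk^{-2}.
\]

{\em The second term.} We have $\chi=1$ on a ball centred at $0$ whose radius is proportional to $M$. Hence $\|(1-\chi)\Gamma u_k\|_1\leq C/M$. By \eqref{eq:apriori}, the second term is $\Im\langle\Gamma^2u_k,\Psi\rangle+O(1/M)$.

{\em The third term.} On the cone $\be\cdot x\geq0.8|x|$, we have $|x_j|\geq0.8|x|$ and $|x_j-x_i|\geq0.2|x|$ for $i\neq j$. Let $\tilde\chi$ be a bounded smooth function with $|\nabla\tilde\chi|\leq C\jx^{-1}$, supported in this cone and outside a large ball. We require that $\tilde\chi=1$ when $\be\cdot x\geq0.85|x|$ and $|x|$ is large enough. Then $|\nabla(\tilde\chi I_j)|\leq C\jx^{-2}$. Since $\langle\chi\Phi,(1-\tilde\chi)I_j\Phi\rangle$ is real,
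\[
\Im\langle\chi\Phi,[I_j,\Gamma]\Psi\rangle=\Im\langle\chi\Phi,[\tilde\chi I_j,\Gamma]\Psi\rangle-\Im\langle\Phi,\chi\Gamma(1-\tilde\chi)I_j\Psi\rangle .
\]
By points 2 and 3 of Lemma~\ref{lm:quasi} and by \eqref{eq:apriori}, this is at most $C_Mk^{1/2}$ in modulus.

As $0\leq\chi\leq1$, \eqref{eq:flux} now yields
\[
\eta\|m(p/k)G\Psi\|^2\geq\Im\langle m(p/k)^2G^2u_k,\Psi\rangle-C/M-C_Mk^{-1/2}.
\]
We sum this over finitely many pairs $(e;m)$, chosen such that $m_0=\sum m^2$ is at most $1$ and equals $1$ near the unit sphere. We have $\|(p^2/k^2-1)s_k\|\leq C/k$, and $\nabla g_a\in\rL^2$ and $m_0(0)=0$. Therefore
\[
m_0(p/k)u_k-\sum_\ell Z_\ell\,s_k(x_j-R_\ell)\,g_{(j;\ell)}\longrightarrow0
\]
in $\rL^2$. The convergence also holds in $\rL^2_1$, because this family is bounded in $\rL^2_2$. We apply Lemma~\ref{lm:wkb} with $g_a'=G^2g_a$ if $a$ involves the electron $j$, and $g'_a=0$ otherwise. Then we let $M\to\infty$.
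\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sudden}]
With $\varepsilon=k\eta$, we have
\[
\eta\|G\,kR(\lambda+ik\eta)(\lambda-E)D\psi\|^2=\pi k(\lambda-E)^2\ \frac\varepsilon\pi\|GR(\lambda+i\varepsilon)D\psi\|^2 .
\]
By Lemmas~\ref{lm:source} and~\ref{lm:flux}, it only remains to prove that
\begin{equation}\label{eq:upper}
\limsup_{k\to\infty}\ \limsup_{\eta\to0}\ \eta\|G\Psi\|^2\leq\frac{4\pi}3\sum_\ell Z_\ell^2\|Gg_{(j;\ell)}\|^2 .
\end{equation}

Let $h_0\in\rC_c^\infty(\R;[0;1])$ be equal to $1$ on a large interval. Set $B_i=h_0(H_i')^2$, $B=\sum_iB_i$, and $\Theta=\un(H>\lambda/2)$. The operator $\nabla_{x_n}B_i$ is bounded for $n\neq i$, and $\nabla_{x_i}$ commutes with $B_i$. So, for $i\neq i'$, $B_iB_{i'}$ maps $\rL^2$ into $\rW^{1,2}$, and $\|\Theta B_iB_{i'}\|\leq C/k$. Hence
\[
(\Theta B\Theta)^2\leq\Theta B^2\Theta\leq\Theta B\Theta+C/k,
\]
which implies $\|\Theta B\Theta\|\leq1+C/k$. The vector $(1-\Theta)\Psi$ is bounded uniformly in $\eta$, and $\eta\|\Psi\|^2=\Im\langle u_k,\Psi\rangle$. By Lemma~\ref{lm:wkb},
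\begin{equation}\label{eq:total-flux}
\limsup_{k\to\infty}\ \limsup_{\eta\to0}\ \eta\sum_i\|h_0(H_i')\Psi\|^2\leq\frac{4\pi}3\sum_aZ_a^2\|g_a\|^2 .
\end{equation}

If $G=\Pi_{j,\phi}$, let $G'=h_0(H_j')-G$. If $G=h(H'_j)$, let $G'=h_1(H_j')$, where $h_1=h_0(1-h^2)(1-h^2+\delta)^{-1/2}$ and $\delta>0$. In both cases, $G^2+G'^2\leq h_0(H_j')^2$. We apply Lemma~\ref{lm:flux} to $G'$ and to the operators $h_0(H_i')$ with $i\neq j$, and we subtract these lower bounds from \eqref{eq:total-flux}. As $h_0\to1$ and $\delta\to0$, we have $h_0(H')\to1$ and $G'^2\to1-G^2$ strongly. This gives \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ion}]
Lemma~\ref{lm:channel} and Proposition~\ref{prop:sudden}, with $G=\Pi_{j,\phi}$, prove 1. Taking finite sums, we see that the lower limit of $\omega^{7/2}\sigma^+(\omega)$ is at least $C_0\sum_aZ_a^2\|Pg_a\|^2$.

Let $\Sigma$ be the closure of the set of eigenvalues of $H'$. It is bounded, by Proposition~\ref{prop:lap} applied to $H'$, and countable, by Proposition~\ref{prop:thresholds}. In particular, $\un_\Sigma(H')=P$. Take $h\in\rC_c^\infty(\R;[0;1])$ equal to $1$ on $\Sigma$. By Lemma~\ref{lm:channel}, $\sum_n\mu_{j,\phi_n}\leq\overline\mu_{h(H_j')}$ almost everywhere. By Proposition~\ref{prop:sudden}, the upper limit of $\omega^{7/2}\sigma^+(\omega)$ is at most $C_0\sum_aZ_a^2\|h(H')g_a\|^2$. We conclude by letting $h$ tend pointwise to $\un_\Sigma$ along a sequence.
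\end{proof}

\section*{Appendix.}

\begin{proof}[Proof of Lemma~\ref{lm:smoothing}]
Let $|y|^{-1}$ be one of the singular terms of $W$. After an orthogonal change of variables, the estimate of \cite{ky} in $\R^3$ gives
\[
\int_\R\bigl\||y|^{-1}e^{it\Delta}u\bigr\|^2dt\leq C\|u\|^2 .
\]
The function $\Xi(t)=|y|^{-1}e^{it(\Delta+\lambda)}v$ satisfies $\|\Xi(0)\|^2\leq\|\Xi\|_{\rL^2(dt)}\|\Xi'\|_{\rL^2(dt)}$. Hence
\[
\|Wv\|^2\leq C\|v\|\bigl(\|(-\Delta-\lambda)v\|+\|v\|\bigr).
\]
Since $|V|\leq CW$, this implies $\|Vv\|\leq\frac12\|(-\Delta-\lambda)v\|+C\|v\|$, and \eqref{eq:kato} follows.

Let $t$ be one Cartesian coordinate of $x_j$ and $b=\arctan t$. Integration by parts gives
\[
\Re\bigl\langle b\,\partial_tv+\tfrac12b'v,(-\Delta-\lambda)v\bigr\rangle=\int b'|\partial_tv|^2-\frac14\int b'''|v|^2 .
\]
Since $b'\geq\langle x_j\rangle^{-2}$, we obtain \eqref{eq:local} from \eqref{eq:kato}.
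\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:quasi}]
Points 1 and 3 follow from Schur's test, applied to the norms of the blocks $\un_c\Gamma\un_{c'}$, and from the inequality $\langle c\rangle^s\leq C\langle c'\rangle^s\langle c-c'\rangle^{|s|}$. For 2, we replace $b$ by $b-b(c)$ in the block $\un_c[b,\Gamma]\un_{c'}$. On both cubes, $|b-b(c)|\leq C\langle c\rangle^{-s-s'}\langle c-c'\rangle^{1+s+s'}$, and Schur's test applies again.

The operator $m(-i\nabla_{x_j}/k)$ is the convolution in $x_j$ with $k^3\check m(k\,\cdot)$, where $\check m$ is a Schwartz function. It is thus quasi-local, uniformly for $k\geq1$. The kernel of its weighted commutator is bounded by $C|y|\langle y\rangle^{2(s+s')}k^3|\check m(ky)|$, with $y=x_j-x_j'$. The integral of this bound is $O(1/k)$.

The projection $\Pi_{j,\phi}$ is quasi-local because $\phi$ is localised. Finally, for non-real $z$ in a bounded set, the Combes--Thomas argument \cite{ct} bounds the blocks of $(H'-z)^{-1}$ and $\nabla(H'-z)^{-1}$ by $C|\Im z|^{-1}\exp(-|\Im z|\,|c-c'|/C)$. Inserting this into the Helffer--Sj\"ostrand formula for $h(H')$ \cite[Chapter 2]{da} proves the claim for the two remaining operators.
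\end{proof}

\end{document}
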